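# A short proof that ‖x ↦ axb + bxa‖ ≥ ‖a‖‖b‖

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu asked whether the operator $T_{a,b}(x)=axb+bxa$ on a prime C\*-algebra always has norm at least $\|a\|\|b\|$. This was proved by Timoney and, independently for $\mathcal B(H)$, by Blanco, Boumazgour and Ransford. We give a short, self-contained proof. In the essential case of $2\times2$ matrices we construct a contraction $x$ such that, in suitable bases, one entry of $axb+bxa$ equals the product of the Hilbert–Schmidt norms of $a$ and $b$. The construction rests on the fact that confocal ellipses are nested.

## 1. Introduction

All spaces and algebras are complex. A C\*-algebra $A$ is *prime* if any two non-zero closed two-sided ideals have non-zero product. We write $M(A)$ for its multiplier algebra.

**Theorem 1.** *Let $A=\mathcal B(H)$ for a Hilbert space $H$, or more generally let $A$ be a prime C\*-algebra. For $a,b\in M(A)$, the operator $T_{a,b}\colon A\to A$ given by $T_{a,b}(x)=axb+bxa$ satisfies*
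$$\|T_{a,b}\|\ge\|a\|\,\|b\|.$$

The constant $1$ is best possible, as $a=\operatorname{diag}(1,0)$ and $b=\operatorname{diag}(0,1)$ show. Theorem 1 follows by standard reductions from the case of $2\times2$ matrices. There a stronger inequality holds, in terms of the Hilbert–Schmidt norm $\|a\|_2=(\operatorname{tr}a^*a)^{1/2}\ge\|a\|$.

**Theorem 2.** *For $a,b\in M_2(\mathbb C)$, the norm of $T_{a,b}$ on $\mathcal B(\mathbb C^2)$ satisfies*
$$\|T_{a,b}\|\ge\|a\|_2\,\|b\|_2.$$

### Previous results

Mathieu posed the problem in [5] and obtained the constant $2/3$ in [6]. Stachó and Zalar [9] obtained $2(\sqrt2-1)$ for standard operator algebras. Magajna and Turnšek [4] obtained the constant $1$ for the completely bounded norm.

Theorem 1, as stated here, is the main theorem of Timoney [10, Theorem 6]. Blanco, Boumazgour and Ransford [1] independently proved the inequality on $\mathcal B(H)$. Timoney also sketched a proof of Theorem 2, by a longer version of his argument with further case distinctions [10, Remark 7]. He remarked that it does not seem to follow from the methods of [1]. I know of no other proofs.

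### What is new

The theorems are known. The new contribution is the proof of Theorem 2 in Section 3.

The proof of Theorem 1 in [10] first establishes a norm formula for pairs of symmetric matrices. That formula uses Haagerup's theorem on completely bounded norms, Takagi's factorisation, and a criterion from [11] for the norm and the completely bounded norm to agree. The proof then replaces $b$ by $(b+b^t)/2$ and controls the loss by a case analysis and trigonometric estimates.

We keep Timoney's idea that symmetric pairs are the favourable case, but we reach them without loss. The numerical ranges of $b^{-1}a$ and $ab^{-1}$ are confocal ellipses, hence nested. This gives bases in which multiplication by one diagonal contraction makes both $a$ and $b$ symmetric without changing their first columns. A one-line identity then finishes the proof.

The argument needs no operator space theory, norm formula, optimisation or numerical estimate, and it yields the stronger Theorem 2 directly. Its only tool beyond basic linear algebra is the elliptical range theorem, whose short proof is recalled in Section 2. The detailed comparison above is with [10]; for [1] I rely on its abstract and on the account in [10].

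## 2. The elliptical range theorem

Vectors in $\mathbb C^2$ are columns, $e_1,e_2$ is the standard basis, and $m^t$ is the transpose of $m$. The *numerical range* of $m\in M_2(\mathbb C)$ is
$$W(m)=\{\xi^*m\xi:\|\xi\|=1\}=\{(u^*mu)_{11}:u\text{ unitary}\}.$$
Replacing $\xi$ by $\bar\xi$ shows that $W(m^t)=W(m)$. The following result is classical [7, 3], and the proof by projecting a sphere is standard (compare [2]).

**Elliptical range theorem.** *The set $W(m)$ is a closed elliptical disc, possibly degenerate, whose foci are the eigenvalues of $m$. In particular:*

*(i) $W(m)$ contains its centre $\frac12\operatorname{tr}m$;*

*(ii) if $m$ and $m'$ have the same eigenvalues, then one of $W(m)$, $W(m')$ contains the other.*

*Proof.* After subtracting $\frac12\operatorname{tr}m$, multiplying by a scalar of modulus one and triangularising unitarily, we may assume that
$$m=\begin{pmatrix}\lambda&2\mu\\0&-\lambda\end{pmatrix},\qquad\lambda,\mu\ge0.$$
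Put $r_1=|\xi_1|^2-|\xi_2|^2$ and $r_2+ir_3=2\bar\xi_1\xi_2$. As $\xi$ runs over the unit vectors, $(r_1,r_2,r_3)$ runs over the unit sphere of $\mathbb R^3$, and $\xi^*m\xi=\lambda r_1+\mu r_2+i\mu r_3$. A rotation of the $(r_1,r_2)$-plane gives
$$W(m)=\Bigl\{\sqrt{\lambda^2+\mu^2}\;X+i\mu Y:\ X,Y\in\mathbb R,\ X^2+Y^2\le1\Bigr\}.$$
This elliptical disc has foci $\pm\lambda$, contains $0$, and increases with $\mu$. ∎

## 3. Proof of Theorem 2

By continuity we may assume that $a$ and $b$ are invertible. For unitaries $u,v$ we have
$$T_{u^*av,\,u^*bv}(x)=u^*\,T_{a,b}(vxu^*)\,v,\qquad T_{a^t,b^t}(x)=T_{a,b}(x^t)^t.$$
So neither side of the inequality changes when we replace $(a,b)$ by $(u^*av,u^*bv)$ or by $(a^t,b^t)$.

**Step 1: choice of bases.** The matrices $b^{-1}a$ and $ab^{-1}$ are similar, so by (ii) their numerical ranges are nested. Transposing $a$ and $b$ interchanges these two ranges. Hence we may assume that
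$$W(b^{-1}a)\subseteq W(ab^{-1}).$$
Use (i) to choose a unitary $v$, and then this inclusion to choose a unitary $u$, such that
$$\bigl(v^*(a^*a+i\,b^*b)v\bigr)_{11}=\tfrac12\bigl(\|a\|_2^2+i\|b\|_2^2\bigr),\qquad (u^*ab^{-1}u)_{11}=(v^*b^{-1}av)_{11}.$$
Replace $(a,b)$ by $(u^*av,u^*bv)$. The first equation now says that the first column of each matrix carries half of its squared Hilbert–Schmidt norm. The second column carries the other half, so
$$\|ae_j\|=\frac{\|a\|_2}{\sqrt2},\qquad\|be_j\|=\frac{\|b\|_2}{\sqrt2}\qquad(j=1,2).\tag{1}$$
The second equation now says that $(ab^{-1})_{11}=(b^{-1}a)_{11}$. Multiplied by $\det b$, it reads $a_{11}b_{22}-a_{12}b_{21}=b_{22}a_{11}-b_{12}a_{21}$, that is,
$$a_{12}b_{21}=a_{21}b_{12}.\tag{2}$$

**Step 2: turning rows into columns.** By (2), the vectors $(a_{12},b_{12})$ and $(a_{21},b_{21})$ are linearly dependent. So one of them is $k$ times the other for some $k\in\mathbb C$ with $|k|\le1$. Interchanging $e_1$ and $e_2$ swaps these two vectors and preserves (1). Hence we may assume that
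$$(a_{21},b_{21})=k\,(a_{12},b_{12}).$$
Let $d=\operatorname{diag}(1,k)$. The first row of $ad$ is $(a_{11},ka_{12})=(a_{11},a_{21})$, and likewise for $b$. Thus
$$e_1^t\,ad=(ae_1)^t,\qquad e_1^t\,bd=(be_1)^t.\tag{3}$$

**Step 3: the test matrix.** Let $p=ae_1/\|ae_1\|$ and $q=be_1/\|be_1\|$. Since $\langle q,p\rangle=\langle\bar p,\bar q\rangle$, the pairs of unit vectors $(q,p)$ and $(\bar p,\bar q)$ have the same Gram matrix. So there is a unitary $y$ with $yq=\bar p$ and $yp=\bar q$. Put $x=dy$. Then $\|x\|=1$, and (3) and (1) give
$$e_1^t(axb+bxa)e_1=\|ae_1\|\,\|be_1\|\,\bigl(p^tyq+q^typ\bigr)=2\,\|ae_1\|\,\|be_1\|=\|a\|_2\|b\|_2.$$
Therefore $\|T_{a,b}\|\ge\|a\|_2\|b\|_2$. ∎

## 4. Proof of Theorem 1

The reduction to dimension two is known; see [6] and [4, Theorem 2.1]. We give it in full.

**The case $A=\mathcal B(H)$.** The claim is trivial if $\dim H\le1$. Otherwise, let $\xi,\eta\in H$ be unit vectors. Choose isometries $u,v\colon\mathbb C^2\to H$ such that the range of $v$ contains $\xi,\eta$ and the range of $u$ contains $a\xi,b\eta$. The $2\times2$ matrices $a'=u^*av$ and $b'=u^*bv$ satisfy
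$$\|a'\|\ge\|a\xi\|,\qquad\|b'\|\ge\|b\eta\|,\qquad T_{a',b'}(x)=u^*\,T_{a,b}(vxu^*)\,v.$$
By Theorem 2,
$$\|T_{a,b}\|\ge\|T_{a',b'}\|\ge\|a'\|_2\|b'\|_2\ge\|a\xi\|\,\|b\eta\|.$$
Taking the supremum over $\xi$ and $\eta$ proves this case.

**The case of a prime C\*-algebra.** We use three textbook facts, valid for every C\*-algebra $A$ (see [8]).

- Irreducible representations separate the points of $A$.
- Every irreducible representation $\pi\colon A\to\mathcal B(H)$ extends to a unital representation of $M(A)$ on $H$.
- For such a $\pi$, the image of the unit ball of $A$ is strongly dense in the unit ball of $\mathcal B(H)$. This is Kaplansky's density theorem, combined with the fact that $\pi$ maps the open unit ball of $A$ onto that of $\pi(A)$.

We may assume that $a,b\ne0$. Let $0<\alpha<\|a\|$ and $0<\beta<\|b\|$. The positive parts $f=(|a|-\alpha)_+$ and $g=(|b|-\beta)_+$ are non-zero elements of $M(A)$. Since $A$ is an essential ideal of $M(A)$, the closed linear spans of $AfA$ and $AgA$ are non-zero ideals of $A$. By primeness their product is non-zero, so $fzg\ne0$ for some $z\in A$.

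Choose an irreducible representation $\pi\colon A\to\mathcal B(H)$ with $\pi(fzg)\ne0$, and extend it to $M(A)$. Then $\pi(f)=(|\pi(a)|-\alpha)_+$ is non-zero, so $\|\pi(a)\|>\alpha$. Likewise $\|\pi(b)\|>\beta$.

For $x$ in the unit ball of $A$ we have
$$\|T_{\pi(a),\pi(b)}(\pi(x))\|=\|\pi(T_{a,b}(x))\|\le\|T_{a,b}\|.$$
The map $T_{\pi(a),\pi(b)}$ is strongly continuous, and closed balls of $\mathcal B(H)$ are strongly closed. By density, the same bound therefore holds on the whole unit ball of $\mathcal B(H)$. The first case now gives
$$\|T_{a,b}\|\ge\|T_{\pi(a),\pi(b)}\|\ge\|\pi(a)\|\,\|\pi(b)\|>\alpha\beta.$$
Letting $\alpha\uparrow\|a\|$ and $\beta\uparrow\|b\|$ completes the proof. ∎
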